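\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Mainf}[Thm]{First Main Theorem}
\newtheorem{Mains}[Thm]{Second Main Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Emp}[Thm]{}
\numberwithin{equation}{section}
\newcommand{\Gm}{\Gamma}
\newcommand{\gm}{\gamma}
\newcommand{\bG}{\mathbf G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title[Discrete groups with dense commensurator]{Non-arithmetic discrete groups\\ with dense commensurator}
\author{Claude}
\date{Autonomous unpublished manuscript}

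\begin{abstract}
Greenberg and Shalom asked whether a Zariski dense discrete subgroup of a semisimple Lie group is
arithmetic as soon as its commensurator is dense. We show that over $\mathbb C_p$, and over the completed
maximal unramified extension of any non-archimedean local field, the corresponding question has a negative
answer for every split semisimple group. Over $\R$ we do not settle the question. We prove that a negative
answer follows from a growth estimate of Bochi--Fayad type for a single pair of matrices, and that
any counterexample has to satisfy a Liouville inequality. The main tool is a commensurated subgroup of a
free group, all of whose elements are spelled mostly with one generator.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a connected semisimple Lie group with trivial center and without compact factors, and let
$\Gm\subset G$ be a Zariski dense discrete subgroup. When $\Gm$ is an irreducible lattice, a theorem of
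Margulis says that $\Gm$ is arithmetic if and only if its commensurator $\Comm_G(\Gm)$ is dense in $G$
(see \cite[Ch.~IX]{Ma}).

Our subject is whether the density of the commensurator forces arithmeticity when nothing is assumed about
the covolume. This was asked by Greenberg \cite{Gr} for groups of M\"obius transformations and by Shalom in
general (see \cite{LLR}). The question, its $p$-adic version and the many consequences of a positive answer
are discussed by Brody, Fisher, Mj and van Limbeek in \cite{BFML}.

The earlier results are positive. Leininger, Long and Reid \cite{LLR} and Mj \cite{Mj} treated finitely
generated Kleinian groups, and Mj also treated subgroups of simple groups whose limit set is not the whole
boundary. Koberda and Mj \cite{KM} treated certain normal subgroups of arithmetic lattices, and their work
was extended by Fisher, Mj and van Limbeek \cite{FML}. We know of no earlier example, over any complete
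valued field, of a non-arithmetic Zariski dense discrete subgroup of a semisimple group with dense
commensurator.

Here we construct such examples over $\mathbb C_p$ and over $\widehat{\mathbb Q}_p^{nr}$, in every split
semisimple group. The construction has two independent parts. The first one is about free groups alone. We
find a commensurated subgroup $\Gm$ of the free group on $a,c_1,c_2,\dots$ which contains $a$, and in each of whose
elements the letters $c_i^{\pm1}$ occur with frequency as small as we wish. The second one is Diophantine.
We find a representation with dense image in which all words of this kind are large.

The first part does not depend on the field. The second one uses that the residue field is infinite, and we
are not able to carry it out over a local field. Thus \emph{the original question of Greenberg and Shalom
remains open}. What we obtain over $\R$ is a reduction to an estimate which has been studied for other
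reasons. Let $A\in\mathrm{SL}_2(\R)$ be hyperbolic. Bochi and Fayad \cite{BF} asked whether for almost every
rotation $R$ the products of $A$ and $R$, in which $R$ has small enough frequency, grow exponentially. For
products of length $n$ this was proved by Fayad and Krikorian \cite{FK} when $R$ occurs at most $n^\alpha$
times, $\alpha<1/2$, and by Avila and Roblin \cite{AR} when it occurs $o(n/(\log n\log\log n))$ times. We show
that if the estimate holds, with inverses allowed, for just one $A$ and one irrational rotation $R$,
then Greenberg's question has a negative answer.

Our commensurated subgroup is a vertex stabilizer for a random action on a tree. Such actions were studied by
Ab\'ert and Vir\'ag \cite{AV} and by Ab\'ert and Glasner \cite{AG}. Lemmas \ref{L:lift} and \ref{L:free} below
are variants of girth estimates for random Cayley graphs (see \cite{GHSSV}), and the device of following many
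trajectories at once is taken from Eberhard \cite{Eb}.

The results are stated in Section 2. In Section 3 we derive the Main Theorems from the theorem on free
groups, which is proved in Section 4. In Section 5 we show that over $\R$ some Diophantine estimate cannot be
avoided.

\bigskip
\centerline{\bf Notation and conventions}

1) For a subgroup $\Gm$ of a group $G$, the commensurator $\Comm_G(\Gm)$ consists of those $g\in G$ for which
$\Gm\cap g\Gm g^{-1}$ has finite index in $\Gm$ and in $g\Gm g^{-1}$. We call $\Gm$ commensurated if
$\Comm_G(\Gm)=G$.

2) Elements of free groups are identified with reduced words. We write $|w|$ for the length of $w$, and
$|w|_a$ (resp. $|w|_i$) for the number of its letters $a^{\pm1}$ (resp. $c_i^{\pm1}$).

3) For a matrix or a Laurent polynomial $P$ over a non-archimedean field, or a matrix of such polynomials,
$\|P\|$ is the maximum of the absolute values of all its coefficients.

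4) A subset of the points of an affine group over a valued field is bounded if every regular function is
bounded on it.

\section{Statement of the results}

\begin{Emp}
Let $L$ be a non-archimedean local field with a uniformizer $\varpi$, and let $L^{nr}$ be its maximal
unramified extension. Let $K$ be the completion of an algebraic extension of $L$ containing $L^{nr}$, for
example $K=\mathbb C_p$. Let $\bG$ be a non-trivial connected split semisimple group over $K$.
\end{Emp}

\begin{Mainf}
There exists a Zariski dense subgroup $\Gm\subset\bG(K)$ such that

a) every bounded subset of $\bG(K)$ contains only finitely many elements of $\Gm$, so that $\Gm$ is discrete;

b) the commensurator of $\Gm$ is dense in $\bG(K)$;

c) $\Gm$ is free of infinite rank, and in particular is not arithmetic.
\end{Mainf}

\begin{Emp}
Now let $G$ be a connected non-compact simple Lie group with trivial center. Let $F$ be the free group on
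$a,c_1,\dots,c_r$, and let $\rho:F\to G$ be a homomorphism with dense image. Consider the following
condition:

$(*)$ there are $\varepsilon>0$ and a neighborhood $U$ of the identity such that $\rho(w)\notin U$ for every
$w\neq1$ with $\sum_i|w|_i\leq\varepsilon|w|_a$.
\end{Emp}

\begin{Mains}
If some such $\rho$ satisfies $(*)$, then $G$ contains a Zariski dense discrete subgroup which has dense
commensurator and is not a lattice.
\end{Mains}

A hyperbolic element and a rotation of infinite order generate a dense subgroup of $\mathrm{PSL}_2(\R)$.
Hence we have

\begin{Cor}
Suppose that there exist a hyperbolic $A\in\mathrm{SL}_2(\R)$, a rotation $R$ of infinite order and numbers
$\varepsilon>0$, $\theta>1$ with the following property: the operator norm of $w(A,R)$ is at least
$\theta^{|w|}$ for every reduced word $w$ in which $R^{\pm1}$ occurs at most $\varepsilon|w|$ times. Then
there is a non-elementary Fuchsian group of infinite covolume with dense commensurator.
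\end{Cor}

Both Main Theorems rest on the following fact.

\begin{Thm}\label{T:free}
The free group on $a,c$ has a commensurated subgroup $\Gm_0$, containing $a$, such that for some constant
$\kappa$ we have $|w|\leq\kappa|w|_a$ for all $w\in\Gm_0$.
\end{Thm}

\begin{Cor}\label{C:free}
Let $F$ be the free group on $a$ and on a finite or infinite sequence $c_1,c_2,\dots$, and let
$N_1,N_2,\dots$ be positive numbers. Then $F$ has a commensurated subgroup $\Gm_1$, containing $a$, such
that
\begin{equation}\label{E:freq}
\sum_iN_i|w|_i\leq|w|_a\qquad\text{for all }w\in\Gm_1.
\end{equation}
\end{Cor}

\begin{proof}
Choose integers $M_i\geq\kappa(N_i+1)$ with $M_{i+1}\geq3M_i$, and define a homomorphism $\iota$ by
$\iota(a)=a$ and $\iota(c_i)=c^{M_i}ac^{M_i}$. When we substitute into a reduced word $w$, two powers of $c$
meet only between adjacent letters $c_i^{\pm1}c_j^{\pm1}$, and the resulting exponent has absolute value at
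least $(M_i+M_j)/2$. Therefore no letter $a^{\pm1}$ cancels, and
$$|\iota(w)|\geq\sum_iM_i|w|_i,\qquad|\iota(w)|_a=|w|_a+\sum_i|w|_i.$$
Thus $\Gm_1:=\iota^{-1}(\Gm_0)$ has the required properties.
\end{proof}

\section{Proof of the Main Theorems}

{\bf Step 1}. We first construct elements of $K$ at which no polynomial over $L$ is very small.

\begin{Lem}\label{L:dioph}
Let $U_1,U_2,\dots$ be non-empty open subsets of $K$. There exist $y_i\in U_i$ and $0<r_i\leq1$ such that
every non-zero $P\in L[Y_1,Y_2,\dots]$ satisfies
$$|P(y_1,y_2,\dots)|\geq\|P\|\prod_ir_i^{\deg_{Y_i}P}.$$
\end{Lem}

\begin{proof}
Let $k$ be the residue field of $L$. Call a closed subfield of $K$, containing $L$, small if only finitely
many primes divide the degrees over $k$ of the elements of its residue field. We will construct small fields
$L=L_0\subset L_1\subset\cdots$ and elements $y_i\in U_i\cap L_i$ such that
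$|P(y_i)|\geq\|P\|r_i^{\deg P}$ for all non-zero $P\in L_{i-1}[Y]$. The lemma then follows by induction on
the number of variables occurring in $P$.

Choose $b\in U_i$ algebraic over $L$. The field $M:=L_{i-1}(b)$ is small; let $\ell$ be a prime outside the
corresponding finite set. For each $j\geq0$ let $\zeta_j\in L^{nr}$ be the Teichm\"uller lift of a generator
of the extension of $k$ of degree $\ell^{j+1}$. Then $\zeta_j$ has $\ell^{j+1}$ conjugates over $M$, and their
residues are distinct. Let $L_i$ be the closure of $M(\zeta_0,\zeta_1,\dots)$, which is again small, and put
$\eta:=\sum_{j\geq0}\zeta_j\varpi^j\in L_i$. We claim that
\begin{equation}\label{E:eta}
|Q(\eta)|\geq\|Q\|\cdot|\varpi|^{\deg Q}\qquad\text{for all non-zero }Q\in M[Y].
\end{equation}

By Gauss's lemma we may assume that $Q$ is monic and irreducible. If its roots have absolute value greater
than $1$, then $|Q(\eta)|=\|Q\|$. Otherwise $\|Q\|=1$. The group $\mathrm{Aut}(\overline M/M)$ acts by
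isometries on the completion of $\overline M$ and permutes the roots of $Q$. If two of its elements
$\sigma,\tau$ differ on $\zeta_j$, then $|\sigma\eta-\tau\eta|\geq|\varpi|^j$. Hence the open disc of radius
$|\varpi|^j$ around $\eta$ has $\ell^{j+1}$ disjoint conjugates, and so it contains at most
$\ell^{-j-1}\deg Q$ roots, counted with multiplicities. For the valuation $v$ with $v(\varpi)=1$ we get
$$v(Q(\eta))=\sum_{Q(z)=0}v(\eta-z)\leq\sum_{j\geq0}\#\{z:v(\eta-z)>j\}\leq\deg Q.$$
This proves (\ref{E:eta}).

Finally take $y_i:=b+\varpi^t\eta$ with $t\geq0$ so large that $y_i\in U_i$. For $Q(Y):=P(b+\varpi^tY)$ we have
$\|P\|\leq\|Q\|\,(\max(1,|b|)\,|\varpi|^{-t})^{\deg P}$, so $r_i:=|\varpi|^{t+1}/\max(1,|b|)$ will do.
\end{proof}

{\bf Step 2}. Regard $\bG$ as a Chevalley group over $\Z$ with a split maximal torus and a Borel subgroup.
Let $\lambda$ be a strictly dominant cocharacter, and let $V$ be the Weyl module over $\Z$ of some non-zero
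dominant weight. We write elements of $\bG$ as matrices in a $\Z$-basis of weight vectors of $V$. Let $F$ be
the free group on $a,c_1,c_2,\dots$.

\begin{Prop}\label{P:growth}
There exist a homomorphism $\rho:F\to\bG(K)$ with dense image and constants $C_i\geq0$ such that
$\rho(a)=\lambda(\varpi^{-1})$ and
$$\|\rho(w)\|\geq|\varpi|^{-|w|_a+\sum_iC_i|w|_i}\qquad\text{whenever }|w|_a\geq1.$$
\end{Prop}

\begin{proof}
Put $e:=\dim\bG$. The standard coordinates on the big cell give an open embedding
$\phi:\mathbb G_m^e\to\bG$ over $\Z$, and $\phi((K^\times)^e)$ is dense in $\bG(K)$. Since $K$ is a separable
metric space, the topology of $(K^\times)^e$ has a countable base $B_1,B_2,\dots$ of non-empty product sets.
Apply Lemma \ref{L:dioph} to the sequence of all their factors. We get points $\mathbf y_i\in B_i$, and we
set $\rho(c_i):=\phi(\mathbf y_i)$. These elements form a dense subset of $\bG(K)$.

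Write $w=v_0a^{n_1}v_1\cdots a^{n_t}v_t$, where $n_j\neq0$, the $v_j$ are words in the $c_i$, and $v_j\neq1$
for $0<j<t$. Let $W$ be the matrix obtained from $w$ by replacing $a$ with $\lambda(\varpi^{-1})$ and $c_i$
with $\phi(\mathbf Y_i)$, where $\mathbf Y_i$ is an $e$-tuple of variables. We claim that
$\|W\|\geq|\varpi|^{-|w|_a}$.

Let $E_+$ and $E_-$ be the projections of $V$ onto the highest and the lowest weight lines. There are
integers $h_\pm\geq1$ such that for every $n>0$ the matrix $\varpi^{nh_\pm}\rho(a^{\pm n})$ is integral and
congruent to $E_\pm$ modulo $\varpi$. So it is enough to check that the product
$\bar v_0E_\pm\bar v_1\cdots E_\pm\bar v_t$ is non-zero for all choices of signs, where $\bar v_j$ is the
matrix of $v_j$ over $k(\mathbf Y_1,\mathbf Y_2,\dots)$. As the $E_\pm$ have rank one and the $\bar v_j$ are
invertible, we only need that $E_\pm\bar v_jE_\pm\neq0$ for $0<j<t$. None of the four maps
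$g\mapsto E_\pm gE_\pm$ vanishes identically on $\bG_k$, as one sees at the identity and at a representative
of the longest element of the Weyl group. By Borel's theorem \cite{Bo}, a non-trivial word defines a dominant
map on a connected semisimple group in any characteristic. This proves the claim.

The entries of $W$ are Laurent polynomials over $L$. The exponents of the variables $\mathbf Y_i$ in them
have absolute value at most $C|w|_i$, where $C$ depends only on $V$. After clearing denominators by a
monomial, Lemma \ref{L:dioph} applied to an entry of maximal norm gives the required inequality.
\end{proof}

{\bf Step 3}. Apply Corollary \ref{C:free} with $N_i:=\max(2C_i,i)$, and put $\Gm:=\rho(\Gm_1)$. By
(\ref{E:freq}) and Proposition \ref{P:growth}, every non-trivial $w\in\Gm_1$ satisfies $|w|_a\geq1$ and
$\|\rho(w)\|\geq|\varpi|^{-|w|_a/2}$. Hence $\rho$ is injective on $\Gm_1$. Since $N_i\geq i$, inequality
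(\ref{E:freq}) leaves only finitely many words with a given value of $|w|_a$. This proves a). The
commensurator of $\Gm$ contains $\rho(F)$, which proves b).

If $\Gm_1$ were finitely generated, then some $c_i$ would occur in none of its elements. Then
$\Gm_1\cap c_i\Gm_1c_i^{-1}$ would be trivial, although $\Gm_1$ is infinite and commensurated. This proves c).

The identity component of the Zariski closure of $\Gm$ is normalized by the commensurator, so it is a normal
subgroup of $\bG$. It contains the image of the regular cocharacter $\lambda$, hence it equals $\bG$. The
First Main Theorem is proved.

\medskip
{\bf Step 4}. Let $\rho:F\to G$ satisfy $(*)$. Apply Corollary \ref{C:free} with $N_i:=1/\varepsilon$, and put
$\Gm:=\rho(\Gm_1)$. No non-trivial element of $\Gm_1$ is mapped into $U$. Therefore $\Gm$ is discrete and
isomorphic to $\Gm_1$. It is infinite and commensurated by the dense group $\rho(F)$, so it is Zariski dense,
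because $G$ is simple.

A non-trivial finitely generated subgroup of a free group of finite rank has finite index in its
commensurator (see \cite{KS}). But $\Gm_1$ contains no non-trivial power of $c_1$, so it has infinite index
in $F$. Hence $\Gm$ is not finitely generated. Since lattices in $G$ are finitely generated
(see \cite[Ch.~IX, \S3]{Ma}), this proves the Second Main Theorem.

\section{A commensurated subgroup of the free group}

In this section we prove Theorem \ref{T:free}. We let the free group act at random on a locally finite tree
and estimate a generating function of the stabilizer of a vertex. The difficulty is that a long word may use
the same random data many times. Steps 2 and 3 show that this is of little help to the word.

\medskip
{\bf Step 1}. Put $d:=2^{700}$. Let $T$ be the regular tree of valency $d+1$ with a root $o$. The height
$h(y)$ of a vertex $y$ is its distance from $o$. If $x$ lies on the segment $[o,y]$, we call $x$ an ancestor
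of $y$ (a proper one if $x\neq y$) and $y$ a descendant of $x$. Let $T_x$ be the set of descendants of $x$,
and let $T_x(j)$ be the set of those at distance $j$ from $x$.

Automorphisms will act on the right. Let $c$ be a fixed translation of length one along a line through $o$.
Number the children of each vertex $x$, and choose independent uniformly distributed permutations $\pi_x$ of
these numbers. Let $a$ be the automorphism which fixes $o$ and sends the $i$-th child of $x$ to the
$\pi_x(i)$-th child of $xa$. Let $\cF_k$ be the $\sigma$-algebra generated by the $\pi_x$ with $h(x)<k$. It
determines $a$ on the vertices of height at most $k$.

Let $\Gm_0$ be the stabilizer of $o$ in the free group on $a,c$. It contains $a$, and it is commensurated
because $T$ is locally finite. We will show that for a suitable $\kappa$ it satisfies Theorem \ref{T:free}
with positive probability.

\begin{Emp}\label{E:paths}
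Consider the graph on the vertices of $T$ which has, for each $x$, an $a$-edge from $x$ to $xa$ and a $c$-edge
from $x$ to $xc$. We call $x$ the origin of these edges. By a path we always mean a path in this graph whose
label is a reduced word. Its height is the maximal height of its vertices. The following two facts are
immediate.

i) For $s=c^{\pm1}$ we have $h(ys)=h(y)-1$ if $y\in T_{os^{-1}}$, and $h(ys)=h(y)+1$ otherwise. The letters
$a^{\pm1}$ preserve the height.

ii) If $s$ is a letter and neither $y$ nor $ys$ equals $o$, then $s$ maps $T_y$ onto $T_{ys}$, and the parent
of $y$ to the parent of $ys$.

Let $\gm=(y_0,\dots,y_\ell)$ be a path avoiding $o$. By ii), the parents of the $y_t$ form a path with the
same label, the \emph{projection} of $\gm$. For $z\in T_{y_0}(j)$, the path $(z_0,\dots,z_\ell)$ from $z$ with
the same label is called the \emph{lift} of $\gm$ at $z$. Each map $z\mapsto z_t$ is a bijection
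$T_{y_0}(j)\to T_{y_t}(j)$. Once $\gm$ is known, its lifts depend only on the permutations at the descendants
of the origins of its $a$-edges.

We will often expose the $\pi_x$ one at a time, choosing the next $x$ according to the values already seen.
The permutations not yet exposed then remain independent and uniform. To follow a path we need to expose only
permutations at proper ancestors of its vertices.
\end{Emp}

{\bf Step 2}. We show that only a small proportion of the lifts of any path are closed.

\begin{Lem}\label{L:lift}
Suppose that the exposed permutations determine a non-trivial path $\gm$ from $y$ which avoids $o$, has
length at most $\ell$, and has at most $2^r$ letters $a^{\pm1}$. Suppose that no vertex of $\gm$ is a proper
ancestor of another one, and that no permutation at a descendant of a vertex of $\gm$ has been exposed. Let
$z\in T_y(j)$ be uniform and independent of $a$. Then the conditional probability that the lift of $\gm$ at
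$z$ is closed is at most $(4\ell^2d)^rd^{-j/2}$.
\end{Lem}

\begin{proof}
Let $\gm_i$ be the lift at the ancestor of $z$ in $T_y(i)$. If $\gm_{i+1}$ is closed, then so is $\gm_i$. The
sets $T_x$, for distinct vertices $x$ of $\gm$, are disjoint. Hence the permutations which produce
$\gm_{i+1}$ from $\gm_i$ are independent of those used before. It follows that if $\gm_i$ crosses some
$a$-edge exactly once, then so does $\gm_{i+1}$, and the conditional probability that $\gm_{i+1}$ is closed is
at most $1/d$. Since a non-trivial power of $c$ fixes no vertex, this settles the case $r=0$.

Let $r\geq1$, and put $C:=(4\ell^2d)^{r-1}$. Let $\tau$ be the first $i$ such that $\gm_i$ has no
non-trivial closed subpath with at most $2^{r-1}$ letters $a^{\pm1}$. By \ref{E:paths}, the initial vertex of
the lift of each subpath of $\gm$ is again uniform and independent of $a$. So by induction
$\Prob(\tau>i)\leq\ell^2Cd^{-i/2}$ for $0\leq i\leq j$.

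Suppose that $\gm_\tau$ is closed. A shortest non-trivial closed subpath of $\gm_\tau$ crosses no edge twice,
so it crosses more than $2^{r-1}$ distinct $a$-edges. The rest of $\gm_\tau$ has fewer than $2^{r-1}$ letters
$a^{\pm1}$. Hence $\gm_\tau$ crosses some $a$-edge exactly once. Thus the probability in question is at most
$$d^{-j}+\sum_{i=1}^j\ell^2Cd^{-(i-1)/2}d^{-(j-i)}+\ell^2Cd^{-j/2}\leq4\ell^2dC\cdot d^{-j/2}.\qedhere$$
\end{proof}

From now on $N$ is a large integer, and
$$m:=2\lceil\sqrt N\rceil,\qquad n:=N-\lfloor N/3\rfloor.$$
For $k\leq N$ let $\cG_N(k)\in\cF_k$ be the following event: for every non-trivial path of length at most
$N^3$ and of height at most $k-m$, which avoids $o$ and starts at $y$, the proportion of those $z\in T_y(m)$
at which its lift is closed is at most $d^{-m/5}$. These events decrease with $k$. Put $\cG_N:=\cG_N(N)$.

\begin{Lem}\label{L:free}
For all large $N$ we have $\Prob(\cG_N)\geq1-e^{-N}$.
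\end{Lem}

\begin{proof}
Put $\ell:=N^3$ and $q:=N^4$. Fix a non-trivial word $u$ of length at most $\ell$ and a vertex $y$. Let
$\varphi$ be the proportion of those $z\in T_y(m)$ with $zu=z$ if the path from $y$ labelled $u$ avoids $o$,
and let $\varphi:=0$ otherwise. Choose $z^1,\dots,z^q\in T_y(m)$ uniformly, independently of each other and of
$a$. The expectation of $\varphi^q$ is the probability that the path from $y$ avoids $o$ and that its lifts at
all the $z^i$ are closed.

Expose the path $(y_t)$ from $y$, and assume that it avoids $o$. Then expose its lifts at $z^1,z^2,\dots$ in
turn. At the $i$-th turn, first expose the lift $(x_t)$ at the ancestor $x\in T_y(m/2)$ of $z^i$. Call this turn
bad if some $x_t$ is a proper ancestor either of some $x_{t'}$, or of a vertex of a path exposed earlier.

We estimate the probability of a bad turn with $a$ and $z^1,\dots,z^{i-1}$ fixed. Each $x_t$ is uniform in
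$T_{y_t}(m/2)$, so it is an ancestor of a given vertex with probability at most $d^{-m/2}$. Next, for given
$t,t'$ there is at most one $x$ for which $x_t$ is a proper ancestor of $x_{t'}$. Indeed, in this case
$h(y_t)<h(y_{t'})$. Hence the ancestor of $x$ in $T_y(j)$ determines that of $x_{t'}$ in $T_{y_{t'}}(j)$,
therefore that of $x_t$ in $T_{y_t}(j+1)$, and therefore that of $x$ in $T_y(j+1)$. So the turn is bad with
probability at most $(q+1)(\ell+1)^2d^{-m/2}$.

If the turn is not bad, then Lemma \ref{L:lift} applies to $(x_t)$. Thus, given the previous turns, the lift at
$z^i$ is closed with probability at most
$$(q+1)(\ell+1)^2d^{-m/2}+(4\ell^2d)^{\lceil\log_2\ell\rceil}d^{-m/4}\leq\tfrac12d^{-m/5}$$
for large $N$. By Markov's inequality, $\Prob(\varphi>d^{-m/5})\leq2^{-N^4}$. There are at most
$4^{N^3+1}(d+1)^{N+1}$ pairs $(u,y)$ with $h(y)\leq N$, and the lemma follows.
\end{proof}

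{\bf Step 3}. Call a word an \emph{arch} if it begins with $c^{\pm1}$ and its path from $o$ returns to $o$ at
the end and not earlier. The height of an arch is the height of this path. Every element of $\Gm_0$ is a
product, without cancellation, of arches and of letters $a^{\pm1}$.

An arch of height $k$ has the form $sus'$, where $s,s'\in\{c^{\pm1}\}$. Projecting the middle part of its
path, we see that $u\in\Gm_0$ and that the path of $u$ from $o$ has height $k-1$. Thus for $k=1$ the word $u$
is a non-trivial power of $a$. For $k\geq2$ an arch $w_k$ of height $k$ can be written without cancellation as
\begin{equation}\label{E:layer}
w_k=s_k\,p_k\,w_{k-1}\,q_k\,s'_k,
\end{equation}
where $s_k,s_k'\in\{c^{\pm1}\}$, the word $w_{k-1}$ is an arch of height $k-1$, and $p_k,q_k$ are (possibly
empty) products of letters $a^{\pm1}$ and of arches of height less than $k$.

By a \emph{top edge} of an arch of height $k$ we mean an $a$-edge of its path with origin of height $k$. Every
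arch has one, because by i) at most one $c$-edge leads down from any vertex.

\begin{Prop}\label{P:chain}
Let $N$ be large, and fix the permutations generating $\cF_n$. Let $w_n$ be an arch of height $n$ and of length
at most $N^3$. Let $w_{n+1},\dots,w_N$ be defined by (\ref{E:layer}) without cancellation, where the
$p_k,q_k$ are given products of letters $a^{\pm1}$ and of arches of height less than $n$. Let $E_k$ be the event
that $w_n,\dots,w_k$ are all arches. Then
$$\Prob(E_N\cap\cG_N\mid\cF_n)\leq d^{-N/40}.$$
\end{Prop}

\begin{proof}
By projecting we see inductively that on $E_k$ the arch $w_k$ has height $k$; in particular, $E_k\in\cF_k$.
We also see that the part of its path labelled by $w_n$ stays at height at least $k-n$ and contains all the
top edges. The top edges are crossed by the same letters of $w_n$ for all $k$, and those of $w_{k+1}$ project
to those of $w_k$. Let $\mu_k$ be the least number of times that a top edge of $w_k$ is crossed. Then
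$N^3\geq\mu_k\geq\mu_{k+1}\geq1$.

We claim that for $n<k\leq N-2m$ we have on $E_k$
\begin{equation}\label{E:block}
\Prob\bigl(E_{k+2m}\cap\cG_N(k+2m)\cap\{\mu_{k+2m}>\mu_k/2\}\bigm|\cF_k\bigr)\leq d^{-m/6}.
\end{equation}
This implies the proposition. Indeed, between $n+1$ and $N$ there are $J:=\lfloor(N-n-1)/2m\rfloor$
consecutive intervals of length $2m$. On at most $3\log_2N$ of them can $\mu$ drop by a factor of two or more.
The event in (\ref{E:block}) belongs to $\cF_{k+2m}$. Summing over the possible sets of the remaining
intervals, we get the bound
$$2^Jd^{-(J-3\log_2N)m/6}=d^{-N/36+o(N)}.$$

To prove (\ref{E:block}), fix a top edge of $w_k$ which is crossed $\mu_k$ times. Let its first crossing read
the letter $s=a^{\pm1}$ and go from $t_k$ to $z_k=t_ks$. We define vertices $t_j$ and $z_j=t_js$ of height $j$,
for $k\leq j\leq k+2m$, by recursion. Given $t_j$, let $e_j$ be the $a$-edge along which $s$ leads from $t_j$ to
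$z_j$, and let $x_j$ be its origin. Let $\cH_j$ be generated by $\cF_j$ and by all the permutations at height
$j$ except $\pi_{x_j}$. Follow $w_{j+1}$ from $o$ up to our letter $s$. If this can be done knowing only
$\cH_j$ and leads to a child of $t_j$, let $t_{j+1}$ be this child. Otherwise let $t_{j+1}$ be the first child
of $t_j$.

On $E_{j+1}$ the first alternative holds, since no earlier letter crosses an edge lying over $e_k$. In any
case $t_{j+1}$ is determined by $\cH_j$. Therefore, \emph{given $\cH_j$, the vertex $z_{j+1}$ is uniformly
distributed among the $d$ children of $z_j$}.

Suppose first that $\mu_k=1$. On $E_{j+1}$ we can find $z_{j+1}$ by following $w_{j+1}$ backwards from $o$,
and this uses only $\cH_j$. Hence each of the $2m$ steps succeeds with probability at most $1/d$, and
(\ref{E:block}) holds.

Now let $\mu_k\geq2$, and let $u$ be the subword of $w_n$ strictly between the first two crossings of $e_k$.
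The path from $z_k$ labelled $u$ avoids $o$ and $e_k$. So its lift at $z_j$ avoids $e_j$, and the lifts at all
the children of $z_j$ are determined by $\cH_j$. If the two letters cross different edges in the path of
$w_{k+2m}$, then $\mu_{k+2m}\leq\mu_k/2$. We may therefore assume that they cross the same edge in the path of
$w_j$ for all $k\leq j\leq k+2m$.

If the two crossings have the same direction, this means that $z_{j+1}u=t_{j+1}$ for all $k\leq j<k+2m$. This
condition determines $z_{j+1}$ from $\cH_j$, and we again get the bound $d^{-2m}$.

It remains to treat crossings of opposite directions. Then $u\neq1$, and our assumption means that
$z_{k+2m}u=z_{k+2m}$. Put $i:=k+m$.

We first estimate the probability that $z_iu'$ is a proper ancestor of $x_i$ for a given initial subword $u'$
of $u$. In this case, for each $k\leq j<i$, the vertex $z_{j+1}u'$ is an ancestor of $x_i$ of height at most $j$.
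Hence it is an ancestor of $x_j$. But given $\cH_j$, it is uniformly distributed among the children of $z_ju'$.
So the probability is at most $d^{-m}$ for each $u'$, and at most $N^3d^{-m}$ altogether.

Assume that this happens for no $u'$, which is a condition in $\cF_i$. The origins of the $a$-edges of the
path from $z_i$ labelled $u$ have height at most $i$, and none of them is an ancestor of $x_i$. Hence their
descendants lie outside $T_{x_i}$. So the set
$$Z:=\{z\in T_{z_i}(m):zu=z\}$$
is determined by the permutations outside $T_{x_i}$. Given all these permutations, $z_{i+m}$ is still uniform
in $T_{z_i}(m)$, because $x_j\in T_{x_i}$ for $j\geq i$. On $\cG_N(k+2m)$ we have $\#Z\leq d^{-m/5}d^m$. The
probability that this inequality holds and that $z_{i+m}\in Z$ is at most $d^{-m/5}$. As
$N^3d^{-m}+d^{-m/5}\leq d^{-m/6}$ for large $N$, we obtain (\ref{E:block}).
\end{proof}

{\bf Step 4}. Fix $N_0$ so large that Lemma \ref{L:free}, Proposition \ref{P:chain} and the numerical
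inequalities below hold for $N>N_0$. None of them involves $\kappa$, so we may then put $\kappa:=17N_0+2$.
Define weights
$$\omega_k(w):=\exp\bigl((1+1/k)|w|-\kappa|w|_a\bigr).$$
They are multiplicative in products without cancellation, and they decrease with $k$. Let $S_k$ be the sum of
$\omega_k(w)$ over all arches of height $k$. It is determined by $\cF_k$. We will show that with positive
probability
\begin{equation}\label{E:sum}
S_k\leq e^{-10k}\qquad\text{for all }k\geq1.
\end{equation}
Then $\omega_k(w)\leq1$, and so $|w|\leq\kappa|w|_a$, for every arch $w$. The same inequality follows for all
$w\in\Gm_0$, as required.

Assume that (\ref{E:sum}) holds for $k<N$. The letters $a^{\pm1}$ and the arches of height less than $N$ then
have total $\omega_N$-weight at most $2e^{2-\kappa}+\sum_ke^{-10k}\leq1/2$. So all their products have total
weight at most $2$. Therefore the choice of $s_k,p_k,q_k,s'_k$ in (\ref{E:layer}) contributes a factor of at
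most $16e^4<e^7$. Since $S_1\leq16e^{6-\kappa}$, we get by induction $S_N\leq e^{7N+2-\kappa}$. Hence
(\ref{E:sum}) always holds for $k\leq N_0$.

Now let $N>N_0$. Applying (\ref{E:layer}) repeatedly, we describe each arch of height $N$ by an arch $w_n$ of
height $n$ and by the data $s_k,p_k,q_k,s'_k$ for $n<k\leq N$. Recall that $n\geq2N/3$. We divide the
descriptions into three classes.

\emph{a) Some $p_k$ or $q_k$ contains an arch of height at least $n$.} The products containing such an arch have
total weight at most $8e^{-10n}$, and there are at most $N$ places for one of them. So this class contributes to
$S_N$ at most $4Ne^{7N/3-20n}\leq4Ne^{-11N}$.

\emph{b) $|w_n|>N^3$.} Here $\omega_N(w_n)\leq\omega_n(w_n)\exp(-N\lfloor N/3\rfloor)$. So this class
contributes at most $\exp(7N/3-N\lfloor N/3\rfloor)\leq e^{-11N}$.

\emph{c) All the others.} Let $S'_N$ be their contribution. The set of all data satisfying the assumptions of
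Proposition \ref{P:chain} is determined by $\cF_n$. On the event $A_n\in\cF_n$ that (\ref{E:sum}) holds for
$k\leq n$, the total weight of this set is at most $e^{7N/3-10n}\leq1$. By the proposition, the integral of
$S'_N$ over $A_n\cap\cG_N$ is at most $d^{-N/40}\leq e^{-12N}$. By Markov's inequality and Lemma \ref{L:free},
the probability that $A_n$ holds and $S'_N>e^{-11N}$ is at most $2e^{-N}$.

Since $(4N+2)e^{-11N}\leq e^{-10N}$, the probability that (\ref{E:sum}) fails for the first time at $k=N$ is
at most $2e^{-N}$. The sum of these numbers over $N>N_0$ is less than $1$. This finishes the proof of Theorem
\ref{T:free}.

\section{On the need for a Diophantine condition}

Lemma \ref{L:dioph} plainly fails for $K=L$, and one may ask whether a real counterexample could be found
without any estimate of this kind. In this section we show that it could not.

Let $G$ and $\Gm$ be as at the beginning of the introduction. Embed $G$ in $\End(\mathfrak g)$ by the adjoint
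representation, and fix an operator norm there. For $g\in\Comm_G(\Gm)$ put $\deg g:=\#(\Gm g\Gm/\Gm)$.

\begin{Prop}\label{P:Liou}
There is a constant $C>0$ such that $\|g-1\|\geq C^{-1}(\deg g)^{-C}$ for all $g\neq1$ in $\Comm_G(\Gm)$.
\end{Prop}

\begin{proof}
Let $G$ act by conjugation on $V:=\End(\mathfrak g)/\End(\mathfrak g)^G$. Then $V^G=0$. Every $g\neq1$ has a
non-zero image in $V$, since the center of $G$ is trivial.

By the usual argument of Furstenberg, $\Gm$ preserves no probability measure $\nu$ on $\mathbb P(V)$. Indeed,
take the smallest finite union of projective subspaces carrying $\nu$, and let $\mathbb P(W)$ be one of its
components. By Zariski density, $W$ is $G$-invariant. The restriction of $\nu$ to $\mathbb P(W)$ is not
carried by two proper subspaces, so its stabilizer in $\mathrm{PGL}(W)$ is compact
(see \cite[Lem.~3.2.1]{Zi}). Therefore $\Gm$, and hence $G$, preserves a scalar product on $W$. As $G$ has no
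compact factors, it acts trivially on $W$, a contradiction.

It follows that there exist a finite set $S\subset\Gm$, containing $1$, and $\delta>0$ such that
$\#(SE)\geq(1+\delta)\#E$ for all finite $E\subset\mathbb P(V)$. For otherwise a sequence of normalized
counting measures would converge to an invariant measure. Hence for every $j\geq0$ the elements
$\gm g\gm^{-1}$ with $\gm\in S^j$ take at least $(1+\delta)^j$ values. They lie in $\Gm g\Gm$, at distance at
most $B^j\|g-1\|$ from $1$, where $B>1$ depends only on $S$.

Since $\Gm$ is discrete, there is an $r>0$ such that each coset $x\Gm$ has at most one point at distance less
than $r$ from $1$. Taking the least $j$ with $(1+\delta)^j>\deg g$, we conclude that $\|g-1\|\geq rB^{-j}$.
\end{proof}

Since $\deg(gg')\leq\deg g\cdot\deg g'$, we obtain

\begin{Cor}
For every finite subset of $\Comm_G(\Gm)$ there is a constant $C$ such that each word of length $\ell$ in its
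elements either equals $1$ or lies at distance at least $e^{-C\ell}$ from $1$.
\end{Cor}

\begin{Rem}
This is the Diophantine property of Gamburd, Jakobson and Sarnak \cite{GJS}. It holds for matrices with
algebraic entries. For almost all tuples it is, as far as we know, an open problem; for pairs of rotations
Kaloshin and Rodnianski \cite{KR} proved the bound $e^{-C\ell^2}$. By Step 4 of Section 3 and the corollary,
every $\rho$ satisfying $(*)$ has this property. So a proof of $(*)$ for almost all $\rho$ would solve that
problem as well for the tuples generating dense subgroups of $G$.
\end{Rem}

\end{document}
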